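\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\us}{\underline s}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Gr}{{\rm Gr}^{2,E}_{S}}
\newcommand{\oGr}{\overline{\rm Gr}^{2,E}_{S}}
\DeclareMathOperator{\Spec}{Spec}


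\begin{document}

\title[Canonical blow-ups and Lafforgue spaces]{\bf Canonical blow-ups of Grassmannians and Lafforgue spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Zhang proved that the Lafforgue space of $G(2,n)$, for any diagonal sub-torus, is the closure of the image of an explicit map given by Pl\"ucker monomials of degree at most two. We give a short proof of this theorem over $\Spec\Z$, by showing that the two schemes have the same local rings. As an application, we deduce their theorem on the compactification of the generic locus of $G(2,n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $\overline M_{0,n}$ has two classical descriptions in terms of the Grassmannian $G(2,n)$. It is the Chow quotient by the maximal torus (Kapranov \cite{Ka}), and it is the closure of the image of the cross-ratio maps (Gerritzen, Herrlich and van der Put \cite{GHP}). Quotients by smaller diagonal tori were compactified by Lafforgue \cite{L1,L2}, using pavings of polytopes. For quotients of products of projective linear groups, Faltings \cite[Theorem 11]{Fal} recovered these compactifications by blowing up monomial ideals of bounded degree. Fang and Zhang \cite{FZ} showed that, in rank two and for every diagonal sub-torus, the Pl\"ucker coordinates and the analogues of the cross-ratios suffice.

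Their proof has three stages. It establishes the smoothness of the explicit model by an inductive construction of charts, compares the two spaces chart by chart when there are at most four blocks, and passes to the general case by a finiteness argument adapted from \cite{ST}. This suggests the following question.

\begin{question}\label{quest}
Can the two spaces be identified directly, with no prior knowledge of the singularities of the explicit model?
\end{question}

We begin with the notation, which is that of \cite{FZ} with fewer superscripts.

Let $\us=(s_1,\dots,s_N)$ be a vector of positive integers with sum $n\geq2$. Let $E=E_1\oplus\dots\oplus E_N$ with $E_t=\Z^{s_t}$, and let $\Delta_1,\dots,\Delta_N$ be the corresponding blocks of $\{1,\dots,n\}$. The torus $T_{\us}=\Gm^N$ scales the summands of $E$. With $e_1,\dots,e_N$ the standard basis of $\Z^N$, its weights on $\wedge^2E$ form the set
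\[
S=\mathbb V^{\us}:=\{e_i+e_j\mid i\neq j\}\cup\{2e_i\mid s_i\geq2\}.
\]
Write $\wedge^2E=\bigoplus_{v\in S}W_v$ for the weight decomposition. Let $\Gr\subset G(2,n)$ be the open subscheme on which every component $x_v\in W_v$ of the Pl\"ucker vector is nonzero, and put $\oGr:=\Gr/T_{\us}$. The construction of the Lafforgue space $\Om=\Om^{S,E}$ is recalled in \S\ref{laf}.

\begin{theorem}[Theorems 2.4, 3.6 and Corollary 3.3 of \cite{L2}]\label{L}
The scheme $\Om$ is smooth and projective over $\Spec\Z$. It contains $\oGr$ as a dense open subscheme, whose complement is a simple normal crossing divisor.
\end{theorem}

The Pl\"ucker coordinate $z_{ab}$, where $a<b$, $a\in\Delta_i$ and $b\in\Delta_j$, is given the weight $e_i+e_j$. For $w\in\Z^N$, let $G_w$ be the set of monomials of weight $w$ in the Pl\"ucker coordinates, and let $\sI_w\subset\cO_{G(2,n)}$ be the ideal sheaf they generate. Put
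\[
C:=S\cup\{e_i+e_j+e_k+e_l\mid i<j<k<l\}.
\]
For $w\in C$, let $\PP_w$ be the projective space with homogeneous coordinates indexed by $G_w$. The monomials define a morphism
\[
\cK:\Gr\longrightarrow\prod\nolimits_{w\in C}\PP_w .
\]
Let $\cM=\cM^{\us}_n$ be the closure of its image, with the reduced structure. The blow-up of $G(2,n)$ along $\prod_{w\in C}\sI_w$ is the closure of the graph of $\cK$, so $\cM$ is also the image of this blow-up in $\prod_w\PP_w$.

We answer Question \ref{quest} with a direct proof of the main theorem of \cite{FZ}.

\begin{theorem}[Theorem 1.4 of \cite{FZ}]\label{CR}
For every $\us$, the morphism $\cK$ induces an isomorphism $\Om^{S,E}\cong\cM^{\us}_n$ over $\Spec\Z$.
\end{theorem}

The second theorem of \cite{FZ} then follows without further charts. For $1\leq t\leq N$, let $\sI_t$ be the ideal sheaf generated by the $z_{ab}$ with $a$ or $b$ in $\Delta_t$. Let $\cT=\cT^{\us}_n$ be the blow-up of $G(2,n)$ along $\prod_{w\in C}\sI_w\cdot\prod_t\sI_t$, and let $\cP:\cT\to\cM$ be the morphism extending $\cK$.

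\begin{theorem}[Theorem 1.5 of \cite{FZ}]\label{HCR}
The scheme $\cT$ is smooth and projective over $\Spec\Z$, and has the following properties.
\begin{enumerate}[label={\rm(\Alph*)}]
\item It contains $\Gr$ as an open subscheme, equivariantly for $\prod_t{\rm Aut}(E_t)$, and the complement is a simple normal crossing divisor.
\item The morphism $\cP$ is flat and $\prod_t{\rm Aut}(E_t)$-equivariant.
\item Some connected component $\mathfrak M$ of the fixed point scheme $\cT^{T_{\us}}$ is mapped isomorphically onto $\cM$ by $\cP$.
\end{enumerate}
\end{theorem}

The idea of the proof and the plan of the paper are as follows. In \S\ref{pre}, we read off from the definition that $\Om$ has affine charts generated by two kinds of functions: ratios of Pl\"ucker coordinates of equal weight, and characters of a toric variety. In \S\ref{cones}, we show that these characters are products of ratios of quadratic monomials, each regular on the chart. In \S\ref{main}, the three-term Pl\"ucker relation shows that such a ratio is regular on $\cM$ wherever it is regular on $\Om$. This proves Theorem \ref{CR}. In \S\ref{hom}, which is not needed for Theorem \ref{CR}, we obtain Theorem \ref{HCR} by adding a block of size two to $\us$.

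No result of \cite{FZ} is used. From \cite{L2} we take the definition of $\Om$ and Theorem \ref{L}, on which \cite{FZ} also relies. For Theorem \ref{CR} we need only that $\Om$ is reduced and proper, and that $\oGr$ is dense in it.

Several ingredients have precedents. The description of rank two pavings by trees is due to Kapranov \cite{Ka} for the hypersimplex and to Lafforgue \cite[Chapter 3]{L2} in general; see also \cite{SS,HJ}. We reprove it in the form we need as Lemma \ref{walls}. For $\us=(1,\dots,1)$, the study of the cross-ratio embedding through the fan of trees appears in Hacking, Keel and Tevelev \cite{HKT}, which is the closest precedent for \S\S\ref{cones}--\ref{main}. The passage to matrices in \S\ref{hom} is the Gelfand--MacPherson correspondence, which was applied to diagonal sub-tori in \cite{Th,GW}. Finding $\cM$ inside $\cT$ as the source of a one-parameter subgroup follows the treatment of two blocks in \cite{FW}.

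\section{Preliminaries}\label{pre}

If $N=1$ or $n=2$, then $S$ is a point, and $\Om$, $\cM$, $\cT$ all equal $G(2,n)$. We therefore assume that $N\geq2$ and $n\geq3$.

\subsection{Notation}
We write $ij$ for $e_i+e_j$, and $[N]$ for $\{1,\dots,N\}$. For $x\in\R^N$ and $I\subset[N]$, put $x(I):=\sum_{i\in I}x_i$. The convex hull of $S$ is
\[
S_\R=\{x\in\R^N\mid x([N])=2,\ 0\leq x_i\leq s_i\ \text{for all }i\}.
\]
It has dimension $N-1$. Its relative interior $S^\circ$ is given by the strict inequalities, which hold for instance at $2\us/n$.

Let $(\chi_v)_{v\in S}$ be the standard basis of $\Z^S$. We pair it with functions $\rho$ on $S$ by $\langle\chi_v,\rho\rangle=\rho(v)$. The annihilator of the space ${\rm Aff}\subset\R^S$ of affine functions is the lattice
\[
M:=\Big\{\sum m_v\chi_v\in\Z^S\ \Big|\ \sum m_v\,v=0\Big\}.
\]

With the convention $z_{ba}=-z_{ab}$, the Pl\"ucker relations read
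\begin{equation}\label{pl}
z_{ab}z_{cd}=z_{ac}z_{bd}-z_{ad}z_{bc}.
\end{equation}

\subsection{Lafforgue's spaces and their affine charts}\label{laf}
The definitions below are from \cite[Chapter 2]{L2}; they are also reproduced in \cite[\S6.1]{FZ}.

Let $(d_I)_{I\subset[N]}$ be non-negative integers with $d_\emptyset=0$, $d_{[N]}=2$ and $d_I+d_J\leq d_{I\cap J}+d_{I\cup J}$. An \emph{entire convex} is the set of lattice points of a polytope
\begin{equation}\label{cell}
Q=\{x\in\R^N\mid x([N])=2,\ x(I)\geq d_I\ \text{for all }I\}.
\end{equation}
By Edmonds' theorem \cite{Ed}, such a polytope has integral vertices, so it is the convex hull of its lattice points.

Consider a paving of $S_\R$ by $(N-1)$-dimensional polytopes \eqref{cell}, which we call \emph{cells}. Lafforgue attaches to it the cone of functions $\omega\in\R^S$ such that, for each cell $Q$, some affine function $l_Q\leq\omega$ agrees with $\omega$ exactly on $Q\cap S$. Only pavings with a nonempty cone are retained. Such an $\omega$ is the same thing as a convex function on $S_\R$ whose domains of linearity are the cells, namely $\max_Ql_Q$. The closure of the cone is therefore
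\[
\sigma=\{f|_S\mid f:S_\R\to\R\ \text{is convex, and affine on each cell}\}.
\]
Modulo ${\rm Aff}$, the cones $\sigma$ form a fan. Its toric scheme $\cA$ has the torus $\Spec\Z[M]$, a quotient of $\Gm^S$, and is covered by the open subschemes
\[
\cA_\sigma=\Spec\Z[M_\sigma],\qquad M_\sigma:=\{m\in M\mid\langle m,\omega\rangle\geq0\ \text{for all }\omega\in\sigma\}.
\]

Twisting the Pl\"ucker relations by the torus of $\cA$, Lafforgue defines a closed subscheme
\[
\Omega\subset\cA\times\Gm\Big\backslash\prod\nolimits_{v\in S}(W_v-\{0\}).
\]
It is stable under the free action $t\cdot(\lambda,x)=(t\lambda,t^{-1}x)$ of $\Gm^S/\Gm$, and its fiber over the unit point $1\in\cA$ is $\Gr$. By definition $\Om$ is the quotient of $\Omega$ by this action, and $\oGr\subset\Om$ is the image of that fiber.

By Theorem \ref{L}, the scheme $\Om$ is integral and $\Gr\to\Om$ is dominant. We regard the function field $K$ of $\Om$ as a subfield of that of $G(2,n)$.

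\begin{lemma}\label{charts}
Choose a cone $\sigma$, and a Pl\"ucker coordinate $\zeta_v\in G_v$ for each $v\in S$. Write $\zeta^m:=\prod_v\zeta_v^{m_v}$ for $m\in M$. As the choices vary, the rings
\[
A_{\sigma,\zeta}:=\Z\big[\,z/\zeta_v\ (v\in S,\ z\in G_v),\ \ \zeta^m\ (m\in M_\sigma)\,\big]\subset K
\]
are the coordinate rings of an affine open cover of $\Om$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{charts}]
The conditions $\lambda\in\cA_\sigma$ and $\zeta_v(x)\neq0$ for all $v$ define an invariant open subscheme of $\Omega$, and these subschemes cover $\Omega$. On such a subscheme, the map $(\lambda,x)\mapsto(\zeta_v(x))_v\in\Gm^S/\Gm$ trivializes the action. Its quotient is thus the slice on which this map equals $1$, a closed subscheme of
\[
\cA_\sigma\times\prod\nolimits_v\{x_v\in W_v\mid\zeta_v(x_v)=1\}.
\]
The coordinate ring of the slice is generated by the characters $m\in M_\sigma$ and the coordinates $z\in G_v$. For $x\in\Gr$, the element $t=(\zeta_v(x))_v$ moves $(1,x)$ to the point $\big(t,(x_v/\zeta_v(x))_v\big)$ of the slice. Hence these generators pull back to $\zeta^m$ and $z/\zeta_v$.
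\end{proof}

\section{The Cones of Lafforgue's Fan}\label{cones}

Throughout this section we fix a paving and its cone $\sigma$.

\subsection{Walls}
For $I\subset[N]$, put $\rho_I(x):=\max\{0,x(I)-1\}$. Thus $\rho_I(ij)=1$ if $i,j\in I$, and $\rho_I(ij)=0$ otherwise.

\begin{lemma}\label{walls}
There is a family $\cL$ of nonempty subsets of $[N-1]$ such that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item any two members of $\cL$ are nested or disjoint;
\item for each $I\in\cL$, the function $v\mapsto v(I)$ takes both values $0$ and $2$ on $S$;
\item $\sigma={\rm Aff}+\sum_{I\in\cL}\R_{\geq0}\,\rho_I$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{walls}]
Let $Q$ be a cell as in \eqref{cell}, and let $x\in Q\cap S^\circ$. Call a nonempty proper subset $I\subset[N]$ \emph{tight} if $x(I)=d_I$. Since all $x_i$ are positive, this forces $d_I=1$. We claim that at most one subset is tight. If $I$ and $J$ are tight, then
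\[
2=x(I\cap J)+x(I\cup J)\geq d_{I\cap J}+d_{I\cup J}\geq d_I+d_J=2.
\]
So $x(I\cap J)=d_{I\cap J}$, which is $0$ or $1$. In the first case $J$ is the complement of $I$, and $Q$ lies in the hyperplane $x(I)=1$, contrary to $\dim Q=N-1$. In the second case $I=I\cap J=J$. This proves the claim.

Suppose that $I$ is tight at some point of $Q\cap S^\circ$, and put $H_I:=\{x\in S^\circ\mid x(I)=1\}$. The set $Q\cap H_I$ is closed in $H_I$, and it is open in $H_I$ by the claim. As $H_I$ is convex, $H_I\subset Q$. We call $H_I$ a \emph{wall}. The walls cover the boundaries of the cells inside $S^\circ$. Near a point of a wall, each cell through that point is a half-space, again by the claim. Since the cells form a paving, exactly two cells pass through the point, and they are locally opposite half-spaces. Hence distinct walls are disjoint, and each wall separates the same two cells along its whole extent.

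A set and its complement define the same $H_I$. Let $\cL$ consist of the $I\subset[N-1]$ for which $H_I$ is a wall. Property (2) holds because $H_I$ is nonempty, so that $x(I)-1$ takes both signs on $S_\R$.

If $I,J\in\cL$ are neither nested nor disjoint, they cut $[N]$ into four nonempty parts. Choose $x$ with positive coordinates whose sum over each part is $1/2$. Then $x\in H_I\cap H_J$, which is impossible. This proves (1).

Let $f:S_\R\to\R$ be affine on each cell. On crossing $H_I$ towards the side $x(I)>1$, it changes by $c_I\cdot(x(I)-1)$ for a constant $c_I$. Thus $f-\sum c_I\rho_I$ is locally affine on $S^\circ$, hence affine, and $f$ is convex exactly when all $c_I\geq0$. Conversely, each $\rho_I$ with $I\in\cL$ is affine on every cell, since $H_I$ meets the interior of none. This proves (3).
\end{proof}

In particular,
\begin{equation}\label{dual}
M_\sigma=\{m\in M\mid\langle m,\rho_I\rangle\geq0\ \text{for all }I\in\cL\}.
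\end{equation}

\subsection{Generators of the dual cones}

\begin{definition}
An \emph{exchange vector} is an element of $M$ of the form
\begin{equation}\label{ex}
m=\chi_{ij}+\chi_{kl}-\chi_{ik}-\chi_{jl},
\end{equation}
where $ij,kl,ik,jl\in S$. The indices need not be distinct. The negative of an exchange vector is again one.
\end{definition}

\begin{proposition}\label{gen}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item For every exchange vector $m$, either $m\in M_\sigma$ or $-m\in M_\sigma$.
\item The monoid $M_\sigma$ is generated by the exchange vectors it contains.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{gen}]
(1) Let $m$ be as in \eqref{ex}, and let $\epsilon$ be the indicator function of $I\in\cL$. Then $\langle m,\rho_I\rangle=(\epsilon_i-\epsilon_l)(\epsilon_j-\epsilon_k)$. This is positive only if $I$ separates $\{i,j\}$ from $\{k,l\}$, and negative only if $I$ separates $\{i,k\}$ from $\{j,l\}$. Two members of $\cL$ giving opposite signs would cut $[N]$ into four nonempty parts, contrary to Lemma \ref{walls}(1). Now apply \eqref{dual}.

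(2) Let $S^*:=S-\{iN\mid i<N\}$. For $ij\in S^*$, put
\[
f_{ij}:=\chi_{ij}-\chi_{iN}-\chi_{jN};
\]
in particular $f_{NN}=-\chi_{NN}$ if $s_N\geq2$. The $f_v$ and the $\chi_{iN}$ with $i<N$ form a basis of $\Z^S$. The map $\chi_v\mapsto v$ sends them to $-2e_N$ and $e_i+e_N$ respectively. Hence the group $M$ is generated by the differences $f_u-f_v$.

Call distinct $u,v\in S^*$ \emph{adjacent} if they share an index or if one of them is $NN$. In that case $f_u-f_v$ is an exchange vector, because
\[
f_{ij}-f_{ik}=\chi_{ij}+\chi_{kN}-\chi_{ik}-\chi_{jN},\qquad
f_{ij}-f_{NN}=\chi_{ij}+\chi_{NN}-\chi_{iN}-\chi_{jN}.
\]

Under inclusion, $\cL\cup\{[N]\}$ is a tree with root $[N]$. Let $I^+$ denote the parent of $I\in\cL$. For $v\in S^*$, let $I(v)$ be the smallest member of the tree containing both indices of $v$. For $J\in\cL$ we have $N\notin J$, and so
\begin{equation}\label{pair}
\langle f_v,\rho_J\rangle=\begin{cases}1&\text{if }I(v)\subset J,\\0&\text{otherwise.}\end{cases}
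\end{equation}
Let $M_0$ be the group generated by the exchange vectors orthogonal to every $\rho_J$, $J\in\cL$. These vectors and their negatives lie in $M_\sigma$. We make two claims.

\smallskip
(a) \emph{If $I(u)=I(v)$, then $f_u-f_v\in M_0$.}

This follows from \eqref{pair} if $u,v$ are equal or adjacent. Otherwise write $u=ij$ and $v=kl$. The sets $I(ik)$ and $I(jk)$ lie in $I(u)$ and both contain $k$, so they are nested. The larger one, say $I(ik)$, contains $i$ and $j$, and so equals $I(u)$. Since $ik$ is adjacent to both $u$ and $v$, the claim follows.

\smallskip
(b) \emph{For each $I\in\cL$ there are adjacent $u,v$ with $I(u)=I$ and $I(v)=I^+$.}

Pick $i\in I$. If $I=\{i\}$, then $ii\in S$ by Lemma \ref{walls}(2), and we take $u=ii$. Otherwise, the members of $\cL$ that contain $i$ and are strictly contained in $I$ form a chain. Some $j\in I-\{i\}$ therefore lies in none of them, and we take $u=ij$. If $I^+-I$ contains some $k<N$, we take $v=ik$. If not, then $I=[N-1]$, so $NN\in S$ by Lemma \ref{walls}(2), and we take $v=NN$.

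\smallskip
With $u,v$ as in (b), put $m_I:=f_u-f_v$. This is an exchange vector, and $\langle m_I,\rho_J\rangle=\delta_{IJ}$ by \eqref{pair}, so $m_I\in M_\sigma$. By following paths in the tree, we see from (a) and (b) that every difference $f_u-f_v$ lies in $M_0+\sum_I\Z m_I$. Thus each $m\in M$ can be written as
\[
m=m_0+\sum\nolimits_{I\in\cL}c_Im_I,\qquad m_0\in M_0,\ c_I\in\Z.
\]
Here $c_I=\langle m,\rho_I\rangle$, which is non-negative when $m\in M_\sigma$.
\end{proof}

\section{Proof of Theorem \ref{CR}}\label{main}

\subsection{Extension of \texorpdfstring{$\cK$}{K}}

\begin{lemma}\label{ext}
The morphism $\cK$ induces a proper surjective morphism $\Phi:\Om\to\cM$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{ext}]
Let $A=A_{\sigma,\zeta}$ be as in Lemma \ref{charts}. For each $w\in C$ we find $g_w\in G_w$ such that
\begin{equation}\label{div}
g/g_w\in A\quad\text{for all }g\in G_w.
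\end{equation}
For $w\in S$, take $g_w=\zeta_w$. For $w=e_i+e_j+e_k+e_l$ with distinct indices, every monomial in $G_w$ is an $A$-multiple of one of
\begin{equation}\label{abc}
\alpha=\zeta_{ij}\zeta_{kl},\qquad\beta=\zeta_{ik}\zeta_{jl},\qquad\gamma=\zeta_{il}\zeta_{jk}.
\end{equation}
By Proposition \ref{gen}(1), of any two of these, one is an $A$-multiple of the other. So one of the three divides the other two, and we take it as $g_w$.

The functions \eqref{div} define a morphism $\Spec A\to\prod_w\PP_w$ which agrees with $\cK$ at the generic point. As $\Om$ is integral and the target is separated, these morphisms glue. The resulting morphism is proper, so its image is the closure of the image of $\cK$. It factors through $\cM$ because $\Om$ is reduced.
\end{proof}

\subsection{Comparison of the local rings}
Fix $p\in\Om$ and a chart $\Spec A_{\sigma,\zeta}$ containing it. Since $\Phi$ is a dominant morphism of integral schemes, it gives a local inclusion
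\[
R:=\cO_{\cM,\Phi(p)}\subset\cO_{\Om,p}\subset K.
\]
The coordinate $g_w$ of $\PP_w$ does not vanish at $\Phi(p)$. Therefore
\begin{equation}\label{inR}
g/g_w\in R\quad\text{for all }w\in C,\ g\in G_w.
\end{equation}
In particular, every Pl\"ucker coordinate of weight $v$ is an $R$-multiple of $\zeta_v$.

\begin{lemma}\label{key}
For every exchange vector $m$, either $\zeta^m\in R$ or $\zeta^{-m}\in R$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{key}]
Let $m$ be as in \eqref{ex}. We may assume that $m\neq0$, so that $i\neq l$ and $j\neq k$.

Suppose first that $i,j,k,l$ are distinct. In the notation \eqref{abc}, we have $\zeta^m=\alpha/\beta$. Relation \eqref{pl}, applied to the four columns occurring in $\gamma$, gives $\gamma\in R\alpha+R\beta$. Hence $g_w\in R\alpha+R\beta$ for $w=e_i+e_j+e_k+e_l$. So the elements $\alpha/g_w$ and $\beta/g_w$ of the local ring $R$ generate the unit ideal, and one of them is a unit. Thus $\beta/\alpha\in R$ or $\alpha/\beta\in R$.

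If the indices are not distinct, one of the four pairs in \eqref{ex} has equal indices. After relabeling, and changing the sign of $m$ if necessary, we may assume that $i=j$. Write $\zeta_{ii}=z_{ab}$ and $\zeta_{kl}=\pm z_{cd}$, with $a,b\in\Delta_i$, $c\in\Delta_k$ and $d\in\Delta_l$. Both terms on the right of \eqref{pl} are $R$-multiples of $\zeta_{ik}\zeta_{il}$. Thus $\zeta^m=\zeta_{ii}\zeta_{kl}/(\zeta_{ik}\zeta_{il})\in R$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{CR}]
Let $m\in M_\sigma$ be an exchange vector, so that $\zeta^m\in\cO_{\Om,p}$. If $\zeta^{-m}\in R$, then $\zeta^{-m}$ is a unit of $\cO_{\Om,p}$, and hence a unit of $R$ because the inclusion is local. By Lemma \ref{key}, we get $\zeta^m\in R$ in either case.

Proposition \ref{gen}(2) now gives $\zeta^m\in R$ for all $m\in M_\sigma$. Together with \eqref{inR}, this shows that
\[
A_{\sigma,\zeta}\subset R\subset\cO_{\Om,p}.
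\]
An element of $A_{\sigma,\zeta}$ that does not vanish at $p$ is a unit of $\cO_{\Om,p}$, hence of $R$. Therefore $R=\cO_{\Om,p}$.

So $\Phi$ induces an isomorphism on every local ring. Two points with the same image have the same local ring inside $K$, and they coincide because $\Om$ is separated. Thus $\Phi$ is a closed continuous bijection which is an isomorphism on stalks, that is, an isomorphism of schemes.
\end{proof}

\section{Compactifications of the Generic Locus}\label{hom}

In this section we deduce Theorem \ref{HCR}. We use four standard facts about blow-ups of integral schemes. The blow-up along a product of ideal sheaves is the iterated blow-up along the factors. Invertible factors may be dropped. Blowing up commutes with flat base change. The closure of the graph of the map given by a linear system is the blow-up along its base ideal.

\subsection{Adding a block of size two}
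Let $P:=\prod_{t=1}^N\PP({\rm Mat}_{2\times s_t})$. Its points are represented by matrices $Y=(Y_1,\dots,Y_N)$ with nonzero blocks. Let $P^\circ\subset P$ be the open subscheme on which $Y$ has rank two. Evaluating the monomials of $G_w$ on the $2\times2$ minors of $Y$ gives an ideal sheaf $\sJ_w\subset\cO_P$.

Let $B\subset P^\circ\times\cM$ be the blow-up of $P^\circ$ along $\prod_{w\in C}\sJ_w$. Let $D\subset B$ be the reduced preimage of the zero locus of $\prod_{v\in S}\sJ_v$.

\begin{lemma}\label{B}
The scheme $B$ is smooth over $\Spec\Z$, and $D$ is a simple normal crossing divisor.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{B}]
Let $\cK^+$ and $\cM^+$ be attached to the vector $(2,s_1,\dots,s_N)$, where the new block has index $0$. We evaluate $\cK^+$ on the matrices $({\rm Id}_2,Y)$. Its component of weight $2e_0$ is constant. Its components of weights $e_0+e_t$ give, up to signs, the point $Y\in P$. The remaining components have the base ideals
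\[
\sJ_w\quad(w\in C)\qquad\text{and}\qquad\sJ'_{ijk}:=\sJ_{ij}+\sJ_{ik}+\sJ_{jk}\quad(1\leq i<j<k\leq N),
\]
the latter coming from the weights $e_0+e_i+e_j+e_k$. Thus $\cM^+$ is the blow-up of $P$ along the product of all these ideals. Its open stratum is the preimage of the locus where no $\sJ_v$ with $v\in S$ vanishes.

Suppose that $\sJ'_{ijk}$ vanishes at a point $Y\in P^\circ$. Then all columns of $Y_i,Y_j,Y_k$ lie on one line. Some other block $Y_l$ has a column off this line, so $\sJ_{il},\sJ_{jl},\sJ_{kl}$ are trivial near $Y$. There we have
\[
\sJ'_{ijk}=\sJ_{ij}\sJ_{kl}+\sJ_{ik}\sJ_{jl}+\sJ_{jk}\sJ_{il}=\sJ_{e_i+e_j+e_k+e_l}.
\]
Hence every $\sJ'_{ijk}$ is already invertible on $B$, and $B$ is the preimage of $P^\circ$ in $\cM^+$. The lemma follows from Theorems \ref{L} and \ref{CR}, applied to $\cM^+$.
\end{proof}

\begin{lemma}\label{flat}
The projection $B\to\cM$ is flat.
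\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{flat}]
The schemes $B$ and $\cM\cong\Om$ are smooth over $\Spec\Z$, of relative dimensions $2n-N$ and $2n-N-3$. A local homomorphism of regular local rings is flat if the dimension of its fiber is the difference of their dimensions \cite[Theorem 23.1]{Mat}. So it suffices to show that the fiber over a geometric point $q=(q_w)_{w\in C}$ of $\cM$ has dimension at most $3$. We show that this fiber, viewed in $P^\circ$, meets only finitely many ${\rm PGL}_2$-orbits.

Let $Y$ lie in the fiber. Whenever the monomials of $G_w$ do not all vanish at $Y$, their values are homogeneous coordinates of $q_w$.

Suppose that some block $Y_i$ has rank two. Then $q_{ii}$ determines $Y_i$ up to ${\rm GL}_2$, so we may fix $Y_i$. For $t\neq i$, the minors of weight $it$ depend linearly and injectively on $Y_t$, so $q_{it}$ determines $Y_t$ up to a scalar. This gives at most one orbit for each $i$.

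Otherwise $Y_t=\ell_tu_t$ for all $t$, with a column $\ell_t$ and a row $u_t$. The points $[\ell_t]\in\PP^1$ are not all equal. If $[\ell_t]\neq[\ell_j]$, then $q_{tj}=[u_t\otimes u_j]$, so $q$ determines every $[u_t]$. Fix the pattern of coincidences among the $[\ell_t]$. If there are just two distinct points, there is at most one orbit. If $[\ell_i],[\ell_j],[\ell_k]$ are distinct, then for each further $t$ the monomials of weight $w=e_i+e_j+e_k+e_t$ do not all vanish at $Y$, and $q_w$ determines the cross-ratio of the four points. Again there is at most one orbit.
\end{proof}

\subsection{A section of \texorpdfstring{$\cP$}{P}}

\begin{lemma}\label{sec}
The morphism $\cP$ has a section whose image $\mathfrak M$ is a connected component of $\cT^{T_{\us}}$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{sec}]
Put $S_0:=S$, and $S_t:=\{v\in S\mid v_t>0\}$ for $1\leq t\leq N$. As the closure of a graph, $\cT$ is an integral closed subscheme of
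\[
Z:=\prod\nolimits_{t=0}^N\PP\Big(\bigoplus\nolimits_{v\in S_t}W_v\Big)\times\cM.
\]
The torus $T_{\us}$ acts trivially on $\cM$. Its fixed point scheme in the $t$-th factor is the disjoint union of the linear subspaces $\PP(W_v)=\PP_v$, $v\in S_t$.

The one-parameter subgroup $\delta(c)=(c,c^2,\dots,c^N)$ acts on $W_{ij}$ with weight $i+j$. Each $S_t$ has a unique element $v^t$ of least weight. Let $U\subset\cT$ be the invariant open subscheme on which the $v^t$-component of the $t$-th factor is nonzero for every $t$. Let $r:U\to Z$ set all the other components to zero. Since $r(x)=\lim_{c\to0}\delta(c)x$, the image of $r$ lies in $\cT$, hence in $U$.

Consider the closed immersion
\[
\iota:\cM\longrightarrow Z,\qquad q\longmapsto\big((q_{v^t})_{0\leq t\leq N},\,q\big).
\]
We have $r=\iota\circ\cP$ on the dense open subscheme $\Gr$, and therefore on $U$. As $\cP(U)$ is dense in the reduced scheme $\cM$, the morphism $\iota$ factors through $\cT$. It is thus a section of $\cP$, and its image $\mathfrak M$ is a subscheme of $U^{T_{\us}}$. Conversely, $r$ is the identity on $U^{T_{\us}}$, so $U^{T_{\us}}\subset\mathfrak M$. Hence $\mathfrak M=U\cap\cT^{T_{\us}}$ is open and closed in $\cT^{T_{\us}}$. It is connected because $\cM$ is.
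\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{HCR}]
The scheme $\cT$ is projective by construction. It contains $\Gr$, on which all the ideals being blown up are trivial. The span of each $G_w$, and that of the generators of each $\sI_t$, is stable under $\prod_t{\rm Aut}(E_t)$. This gives the equivariance in (A) and (B). Property (C) is Lemma \ref{sec}.

Let $\mathcal G\to G(2,n)$ be the ${\rm GL}_2$-torsor of rank two matrices $X=(X_1,\dots,X_N)$, and put $\widetilde\cT:=\cT\times_{G(2,n)}\mathcal G$. By Cramer's rule, $\sI_t\cO_{\mathcal G}$ is generated by the entries of $X_t$. So the blow-up of $\mathcal G$ along $\prod_t\sI_t$ is an open subscheme $V$ of the total space of $\bigoplus_t\cO_t(-1)$ over $P^\circ$, where $\cO_t(-1)$ is the tautological line bundle of the $t$-th factor of $P$.

Locally on $V$ we have $X_t=\tau_tY_t$, where $\tau_1,\dots,\tau_N$ are fiber coordinates. Hence
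\[
\sI_w\cO_V=\tau_1^{w_1}\cdots\tau_N^{w_N}\cdot\sJ_w\cO_V\qquad(w\in C).
\]
It follows that $\widetilde\cT=V\times_{P^\circ}B$, an open subscheme of a sum of line bundles over $B$. The preimage of $\cT-\Gr$ is the union of the divisors $\{\tau_t=0\}$ and the preimage of $D$.

By Lemma \ref{B}, $\widetilde\cT$ is smooth over $\Spec\Z$ and this union is a simple normal crossing divisor. By Lemma \ref{flat}, the composite $\widetilde\cT\to B\to\cM$ is flat. It equals the composite $\widetilde\cT\to\cT\to\cM$, since the two agree over $\Gr$. Finally, $\widetilde\cT\to\cT$ is a Zariski locally trivial ${\rm GL}_2$-bundle, so smoothness, simple normal crossings and flatness all descend to $\cT$.
\end{proof}

\begin{thebibliography}{GHP}

\bibitem[Ed]{Ed} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

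\bibitem[Fal]{Fal} G.~Faltings, \emph{Toroidal resolutions for some matrix singularities}, in Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001, 157--184.

\bibitem[FW]{FW} H.~Fang and X.~Wu, \emph{Canonical blow-ups of Grassmannians I: How canonical is a Kausz compactification?}, Int. Math. Res. Not. 2025, no.~11, rnaf138.

\bibitem[FZ]{FZ} H.~Fang and M.~Zhang, \emph{Canonical blow-ups of Grassmannians II}, arXiv:2310.17367.

\bibitem[GHP]{GHP} L.~Gerritzen, F.~Herrlich and M.~van der Put, \emph{Stable $n$-pointed trees of projective lines}, Indag. Math. 50 (1988), 131--163.

\bibitem[GW]{GW} N.~Giansiracusa and X.~Wu, \emph{Chow quotients of Grassmannians by diagonal subtori}, arXiv:1909.13333.

\bibitem[HKT]{HKT} P.~Hacking, S.~Keel and J.~Tevelev, \emph{Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces}, Invent. Math. 178 (2009), 173--227.

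\bibitem[HJ]{HJ} S.~Herrmann and M.~Joswig, \emph{Splitting polytopes}, arXiv:0805.0774.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{Chow quotients of Grassmannians I}, in I.~M.~Gelfand Seminar, Adv. Soviet Math. 16, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem[L1]{L1} L.~Lafforgue, \emph{Pavages des simplexes, sch\'emas de graphes recoll\'es et compactification des ${\rm PGL}_r^{n+1}/{\rm PGL}_r$}, Invent. Math. 136 (1999), 233--271.

\bibitem[L2]{L2} L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series 19, Amer. Math. Soc., 2003.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[ST]{ST} L.~Schaffler and J.~Tevelev, \emph{Compactifications of moduli of points and lines in the projective plane}, arXiv:2010.03519.

\bibitem[SS]{SS} D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. 4 (2004), 389--411.

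\bibitem[Th]{Th} M.~Thaddeus, \emph{Complete collineations revisited}, Math. Ann. 315 (1999), 469--495.

\end{thebibliography}

\end{document}
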